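\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathrm{d}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bt}{\boldsymbol{\theta}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Curvature and the Sagnac effect\\ in time-dependent reference frames}
\author{Claude}
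\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushright}
{\it ``\dots\ time is an abstraction, at which we arrive by means of the changes of things.''}\\
Ernst Mach
\end{flushright}

\begin{abstract}
We determine what a single observer can learn from Sagnac time delays when neither spacetime nor the motion of the laboratory is assumed to be stationary. We use two tools: (i) an expansion of the delay to fourth order in the length of the loop, for guided light and for mirrors, and (ii) the composition law of loops. The expansion contains a jerk term of the same order as the known curvature signal. It also shows that spinning squares and triangles of mirrors measure the twelve components of the curvature tensor which are absent from the third-order formula, so that all twenty become accessible. The composition law leads to an exact result. The delays determine the entire metric in the proper reference frame of the observer, unless this metric is time independent. In that case they determine $g_{0k}/g_{00}$ and nothing else.
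\end{abstract}

\section{Introduction}

A Sagnac interferometer \cite{Sagnac} sends two light rays around one loop in opposite directions and reports only the difference of their travel times. Whatever acts equally on both rays cancels. This makes the device an excellent gyroscope, but it also seems to make it blind to most of the gravitational field. We show that this blindness is a peculiarity of stationary reference frames.

\subsection{From rotation sensors to curvature sensors}

For a time-independent metric the Sagnac time delay is a line integral of $g_{0k}/g_{00}$ \cite{Ashtekar}. Kajari, Buser, Feiler and Schleich \cite{KBFS} expanded this integral in the proper reference frame of an accelerating and rotating observer. For a loop of length $L$ they obtained the rotation term of order $L^2$ and, at order $L^3$, a coupling of rotation to acceleration together with a curvature term. Their curvature sensor and their double eight-loop interferometer (DELI) measure six of the twenty components of the curvature tensor. They concluded that the full tensor lies beyond the reach of Sagnac interferometry.

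Frauendiener \cite{Fr1,Fr2} formulated the delay for arbitrary spacetimes (see also \cite{Bazanski}) and evaluated it to order $L^3$ after freezing the time dependence of the metric. He identified the curvature term with the magnetic part of the Weyl tensor and the momentum density, which makes eight components. Javadinezhad and Seraj \cite{JS} added the rotation of the polarization, again with a line integral of $g_{0k}$ for the phase.

Other observables are known to give more. The full curvature tensor follows from the relative motion of test bodies \cite{Szekeres} or from clocks in relative motion \cite{POL}. The light cones follow from absolute light travel times \cite{Perlick,Churilov}, which a Sagnac interferometer does not record.

\subsection{Time dependence and mirrors}

Two effects are missing from the line integral. First, the two rays pass a given point of the loop at different times. This fact is exploited by the phase modulator of fibre gyroscopes \cite{Ulrich} and by Sagnac detectors for gravitational waves \cite{Sun,Chen}. Ori and Avron \cite{OA} derived the resulting term for a stretching fibre in flat spacetime, to first order in its velocity. Second, rays which travel freely between mirrors do not share the same spatial path. Maraner and Zendri \cite{MZ} pointed this out and computed the correction for a rotating square in flat spacetime. Our results rest on these two mechanisms.

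\subsection{Goal of the paper}

We establish three results.
\begin{enumerate}
\item[(i)] We derive the delay up to an error $\Or(L^5)$ in any smooth spacetime and for any motion of the observer, eqs.~\eqref{main}--\eqref{D4} and \eqref{mirror}. This adds one order to \cite{KBFS,Fr1}, removes their stationarity assumption, and extends \cite{MZ} to all polygons and to curved spacetime.
\item[(ii)] We give a finite set of interferometers on one world line which measures all twenty components of the curvature tensor, eqs.~\eqref{Bsensor}, \eqref{square} and \eqref{triangle}.
\item[(iii)] We decide, without any expansion, when two metrics produce the same delays.
\end{enumerate}
As in \cite{KBFS}, we use geometrical optics and place all optical elements at known, fixed positions in the proper reference frame. Light guides have refractive index one, and mirrors are points. We impose no field equations. The results concern what is measurable in principle, and we do not address noise or the elasticity of a real apparatus.

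\subsection{Outline}

Section~\ref{SecForm} formulates the delay for a time-dependent metric. Section~\ref{SecExp} presents its expansion, and sect.~\ref{SecMeas} turns it into measurement schemes. In sect.~\ref{SecRec} we reconstruct the metric. Section~\ref{SecEx} compares the expansion with three cases which can be solved directly. The calculations behind sect.~\ref{SecExp} are collected in appendices~\ref{AppMetric}--\ref{AppMirror}.

\subsection{Notation and conventions}

We adopt the conventions of \cite{KBFS}. The signature is $(1,-1,-1,-1)$ and $R^\mu{}_{\nu\rho\lambda}=\Gamma^\mu_{\nu\lambda,\rho}-\Gamma^\mu_{\nu\rho,\lambda}+\dots$. All indices refer to the proper reference frame, and Latin ones run from 1 to 3. Bold symbols are three-vectors with Euclidean products. A dot denotes $\partial/\partial t$ at fixed $\bx$. We set $c=1$. To restore $c$, multiply all times by $c$ and divide angular velocities by $c$ and accelerations by $c^2$. Table~\ref{Tab} lists the quantities evaluated on the world line. The three matrices $\cE$, $\cB$ and $\cF$ together are equivalent to the curvature tensor.

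\begin{table}[h]
\centering
\caption{Time-dependent quantities on the world line of the observer.}
\label{Tab}
\begin{tabular}{lll}
\hline
Acceleration and tetrad rotation & $\ba$, $\bo$ & \\
Tidal curvature & $\cE_{ij}=R_{0ij0}$ & symmetric, 6 components\\
Magnetic curvature & $\cB_{li}=\frac12\epsilon_{ljk}R_{0ijk}$ & traceless, 8 components\\
Spatial curvature & $\cF_{mn}=-\frac14\epsilon_{mij}\epsilon_{nkl}R_{ijkl}$ & symmetric, 6 components\\
\hline
\end{tabular}
\end{table}

\section{The Sagnac effect without stationarity\label{SecForm}}

\subsection{Proper reference frame}

The observer carries an orthonormal tetrad $e_\mu(t)$, where $t$ is proper time and $e_0$ is the four-velocity. The event with coordinates $(t,\bx)$ is reached at parameter one by the geodesic with initial tangent $x^ie_i(t)$ \cite{MTW,KBFS}. As recalled in appendix~\ref{AppMetric}, these coordinates are characterized by
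\begin{equation}
g_{0k}\,x^k=0\,,\qquad g_{jk}\,x^k=-x^j\,,\qquad g_{00}(t,\mathbf 0)=1\,.
\label{gauss}
\end{equation}
We work in a tube $I\times U$, where $I$ is an open time interval and $U$ an open ball around $\bx=\mathbf 0$. In the tube the metric is smooth, $g_{00}$ is positive and $g_{jk}$ is negative definite. Every event on the world line lies in such a tube. We write the line element as
\begin{equation}
\D s^2=g_{00}\left[\big(\D t-N(\D\bx)\big)^2-H(\D\bx)^2\right]
\label{line}
\end{equation}
with
\begin{equation}
N(\bv)=-\frac{g_{0k}v^k}{g_{00}}\,,\qquad
H(\bv)=\sqrt{N(\bv)^2-\frac{g_{jk}v^jv^k}{g_{00}}}\,.
\label{HN}
\end{equation}
Both functions also depend on $(t,\bx)$. The function $H$ is even in $\bv$, $N$ is odd, and $H>|N|$ for $\bv\neq\mathbf 0$.

\subsection{Arrival times and time delay}

A {\it loop} $\cS$ is a piecewise smooth curve in $U$ which starts and ends at the observer. It may cross or retrace itself. We parameterize it by Euclidean arclength $\sigma\in[-L/2,L/2]$ and denote its unit tangent by $\be$. According to eq.~\eqref{line}, light guided along $\cS$ obeys \cite{Fr1}
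\begin{equation}
\frac{\D t}{\D\sigma}=(H+N)\big(t,\bx(\sigma);\be(\sigma)\big)\,.
\label{ode}
\end{equation}
Let $P_\cS(t)$ be the arrival time of a ray emitted at time $t$, and let $-\cS$ be the reversed loop. The Sagnac time delay on the clock of the observer is
\begin{equation}
\Delta\tau_\cS(t)=P_\cS(t)-P_{-\cS}(t)\,.
\label{delay}
\end{equation}
For a time-independent metric $H$ cancels and we recover $\Delta\tau_\cS=2\oint N(\D\bx)$.

We write $\cS\cC$ for the loop which runs first through $\cS$ and then through $\cC$. Its arrival time satisfies the composition law
\begin{equation}
P_{\cS\cC}(t)=P_\cC\big(P_\cS(t)\big)\,.
\label{comp}
\end{equation}
Finally, $[\mathbf 0,\bx,\by,\dots,\mathbf 0]$ denotes the polygon with the indicated vertices.

\section{Sagnac time delay to fourth order\label{SecExp}}

\subsection{Guided light}

Along the loop we introduce the abbreviations
\begin{equation*}
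\bw=\bo\times\bx\,,\qquad \bl=\bx\times\be\,,\qquad
\alpha=\ba\cdot\bx\,,\qquad \beta=\bo\cdot\bl=\bw\cdot\be\,.
\end{equation*}
In appendix~\ref{AppMetric} we find $H=1-\alpha+H_2+\Or(x^3)$ and $N=\beta+N_2+N_3+\Or(x^4)$, where
\begin{align}
H_2&=\alpha^2+\tfrac12\big(\beta^2+\bw^2-\bx\cdot\cE\bx\big)-\tfrac16\,\bl\cdot\cF\bl\,,\label{H2}\\
N_2&=-2\alpha\beta-\tfrac23\,\bl\cdot\cB\bx\,,\label{N2}\\
N_3&=\big(3\alpha^2+\bw^2-\bx\cdot\cE\bx\big)\beta+\alpha\,\bl\cdot\cB\bx
-\tfrac13\,\bl\cdot\cF(\bx\times\bw)-\tfrac14R_{0ijk;m}\,x^ix^je^kx^m .\label{N3}
\end{align}
In appendix~\ref{AppDelay} we solve eq.~\eqref{ode} for both rays and obtain our first result,
\begin{equation}
\Delta\tau_\cS(t)=\Delta_2+\Delta_3+\Delta_4+\Or(L^5)\,,
\label{main}
\end{equation}
with
\begin{align}
\Delta_2&=2\int\beta\,\D\sigma=4\,\bo\cdot\mathbf A\,,\label{D2}\\
\Delta_3&=2\int\big(N_2-\sigma\dot\alpha\big)\,\D\sigma\,,\label{D3}\\
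\Delta_4&=\int\big(2N_3+2\sigma\dot H_2+\sigma^2\ddot\beta\big)\,\D\sigma
-\frac{\partial}{\partial t}\left(\int\alpha\,\D\sigma\int\beta\,\D\sigma\right)\nonumber\\
&\quad+\iint\sgn(\sigma-\sigma')\big[\dot\alpha(\sigma)\alpha(\sigma')+\dot\beta(\sigma)\beta(\sigma')\big]\,\D\sigma\,\D\sigma'\,.
\label{D4}
\end{align}
Here $\mathbf A$ is the area vector of the loop, and {\it all quantities are taken at the time $t_m=t+L/2$}. The error bound is uniform in the shape of the loop and locally uniform in $t$. If the beam splitter sits at a distance $\Or(L)$ from the observer, the same expression gives the delay in coordinate time.

\subsection{The jerk term}

Since $\nabla\times(\alpha\bw)=3\alpha\bo-(\ba\cdot\bo)\bx$ and $\nabla\times(\cB\bx\times\bx)=3\cB\bx$, Stokes' theorem turns eq.~\eqref{D3} into
\begin{equation}
\Delta_3=4\iint\big[(\ba\cdot\bo)\,\bx-3(\ba\cdot\bx)\,\bo-\cB\bx\big]\cdot\D\mathbf A
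\;-\;2\,\dot\ba\cdot\!\int\sigma\,\bx\,\D\sigma\,.
\label{D3b}
\end{equation}
The surface integral is the result of \cite{KBFS,Fr1}. The last term contains the jerk $\dot\ba$. It has the same weight $\sigma$ as the stretch term of \cite{OA}, but it is present even for rigid motion in flat spacetime, where nothing stretches.

The ratio of the jerk term to the curvature term does not depend on the size of the loop. For a curvature measurement it is therefore not enough that the acceleration changes little during one round trip.

\subsection{Free propagation between mirrors}

Now let $\cS$ be a polygon with a mirror at each vertex, and let the light follow null geodesics between the mirrors. Edge $j$ has length $d_j$, direction $\be_j$ and midpoint parameter $\sigma_j$. In appendix~\ref{AppMirror} we show that the delay becomes
\begin{equation}
\Delta\tau^{\rm mir}_\cS=\Delta\tau_\cS-\frac1{24}\sum_jd_j^{\,3}
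\Big\{\big[(1-\alpha)\bk^2\big]_{j,+}-\big[(1-\alpha)\bk^2\big]_{j,-}\Big\}+\Or(L^5)\,.
\label{mirror}
\end{equation}
The label $(j,\pm)$ means evaluation at the midpoint of edge $j$, with $\be=\pm\be_j$ and at the time $t_m\pm\sigma_j$. The vector
\begin{align}
\bk=\Big[&(1-\alpha+2\beta)\,\ba+2(1-\alpha+\beta)\,\bo\times\be-2(\ba\cdot\be)\,\bw
+\dot\bo\times\bx+\bo\times\bw\nonumber\\
&+\cE\bx+2\,\be\times\cB\bx+\tfrac23\,\be\times\cF\bl\,\Big]_\perp
\label{kappa}
\end{align}
measures how far a ray guided along the straight edge is from being a geodesic. The symbol $\perp$ denotes the part orthogonal to $\be$.

To lowest order $\bk=\ba_\perp\pm2\bo\times\be_j$, and the correction in eq.~\eqref{mirror} equals
\begin{equation*}
-\tfrac13\,(\ba\times\bo)\cdot\sum_jd_j^{\,3}\,\be_j+\Or(L^4)\,.
\end{equation*}
Hence mirrors and guides differ in general already at third order.

\section{Measurement strategies\label{SecMeas}}

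\subsection{The DELI and a jerk sensor}

Consider the curvature mode of the DELI \cite{KBFS} with two circular lobes of radius $\rho$, centred at $\pm\rho\bmm$ in a plane with unit normal $\bn$. We put $\bmm'=\bn\times\bmm$. The lobes are traversed one after the other and in opposite senses,
\begin{equation*}
\bx=\pm\rho(1+\cos\phi)\,\bmm+\rho\sin\phi\,\bmm'\,,\qquad \sigma=\rho(\phi\mp\pi)\,,\qquad -\pi\le\phi\le\pi\,.
\end{equation*}
This gives $\int\sigma\bx\,\D\sigma=-4\pi\rho^3(\pi\bmm-\bmm')$. For $\bo=\mathbf 0$, eq.~\eqref{D3b} yields
\begin{equation}
\Delta\tau_\cS=-8\pi\rho^3\big[\bn\cdot\cB\bmm-\dot\ba\cdot(\pi\bmm-\bmm')\big]+\Or(L^4)\,.
\end{equation}
On a low Earth orbit with radius $R$ and speed $v$, the quantity $c^3\cB$ is of the order of $GM_\oplus v/R^3\approx10^{-2}\,\mathrm{m\,s^{-3}}$. A jerk of this size imitates the whole curvature signal.

The jerk can be measured separately and subtracted. For the radial loop $[\mathbf 0,r\bmm,\mathbf 0,-r\bmm,\mathbf 0]$ we have $\bl=\mathbf 0$ and $\int\sigma\bx\,\D\sigma=-2r^3\bmm$. Its delay is $4r^3\,\dot\ba\cdot\bmm+\Or(L^4)$ for any rotation and curvature.

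\subsection{A sensor for all twenty components}

We now take the observer to be freely falling, $\ba=\mathbf 0$.

\paragraph{Magnetic curvature.}
Connect a plane circuit with area $\cA$, normal $\bn$ and centroid $\bx_c$ to a non-rotating observer by a radial spoke. For guides as well as mirrors we recover the result \cite{Fr2}
\begin{equation}
\Delta\tau_\cS=-4\cA\;\bn\cdot\cB\bx_c+\Or(L^4)\,,
\label{Bsensor}
\end{equation}
which supplies the eight components of $\cB$. The matrices $\cE$ and $\cF$ do not occur before the fourth order.

\paragraph{Spinning polygons.}
Place $p$ mirrors at the vertices of a regular polygon centred at the observer, with side $d$, inradius $b$, area $\cA=pdb/2$ and normal $\bn$. The light enters and leaves through a spoke from the observer to one vertex. The polygon spins with constant $\bo=\Omega\bn$.

We combine four readings with the same $t_m$. We average over two orientations of the device which differ by a quarter turn about $\bn$, and we take half the difference between the spin rates $\Omega$ and $-\Omega$, with the same orientations at time $t_m$. We call the result $D_p$ and define
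\begin{equation*}
\cE_\bn=\tfrac12\,(\tr\cE-\bn\cdot\cE\bn)\,,\qquad \cF_\bn=\bn\cdot\cF\bn\,.
\end{equation*}

We begin with the guided part, eq.~\eqref{main}. On the spoke $\bl=\mathbf 0$. On the sides $\bl=b\bn$, $\beta=\Omega b$ and $\bx\times\bw=\Omega\bx^2\bn$. The terms with $\cB$ and $R_{0ijk;m}$ do not depend on $\Omega$ and drop out of the difference. The average over orientations replaces $\bx\cdot\cE\bx$ by $\bx^2\cE_\bn$. It also makes $\dot H_2$ an even function of $\sigma$, so that $\int\sigma\dot H_2\,\D\sigma$ vanishes. The remaining terms with time derivatives are zero because $\alpha=\dot\beta=0$. Since the mean of $\bx^2$ over a side is $b^2+d^2/12$, the guided part of $D_p$ is
\begin{equation}
4\cA\Omega\Big[1+\Big(b^2+\frac{d^2}{12}\Big)\Big(\Omega^2-\cE_\bn-\tfrac13\cF_\bn\Big)\Big]\,.
\label{guidedp}
\end{equation}

Next we evaluate the sum in eq.~\eqref{mirror}. Both rays traverse the spoke outwards at the beginning and inwards at the end, so that its contributions cancel. At the midpoint $\bx=b\bmm$ of a side we have $\be=\pm\bn\times\bmm$, and eq.~\eqref{kappa} gives
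\begin{equation*}
\bk_\pm\cdot\bmm=\mp2\,(\Omega-b\,\bn\cdot\cB\bmm)+b\,\big(\bmm\cdot\cE\bmm+\tfrac23\cF_\bn-3\Omega^2\big)\,,\qquad
\bk_\pm\cdot\bn=\Or(L)\,.
\end{equation*}
After averaging, $\bk_+^2-\bk_-^2=-8\Omega b\,(\cE_\bn+\frac23\cF_\bn-3\Omega^2)+\Or(L^2)$. The $p$ sides thus add
\begin{equation*}
4\cA\Omega\cdot\frac{d^2}{6}\,\big(\cE_\bn+\tfrac23\cF_\bn-3\Omega^2\big)
\end{equation*}
to the expression \eqref{guidedp}, and we arrive at
\begin{equation}
D_p=4\cA\Omega\Big[1+\Big(b^2-\frac{5d^2}{12}\Big)\Omega^2-\Big(b^2-\frac{d^2}{12}\Big)\cE_\bn
-\frac13\Big(b^2-\frac{d^2}{4}\Big)\cF_\bn\Big]+\Or(L^5)\,.
\label{Dp}
\end{equation}

\paragraph{Square and triangle.}
A square has $b^2=d^2/4$, and a triangle has $b^2=d^2/12$. In each case one of the two curvature terms disappears:
\begin{align}
D_4&=4\cA\Omega\Big[1-\frac{d^2}{6}\,\Omega^2-\frac{d^2}{6}\,\cE_\bn\Big]+\Or(L^5)\,,\label{square}\\
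D_3&=4\cA\Omega\Big[1-\frac{d^2}{3}\,\Omega^2+\frac{d^2}{18}\,\cF_\bn\Big]+\Or(L^5)\,.\label{triangle}
\end{align}
{\it The spinning square measures the tidal curvature, and the spinning triangle measures the spatial curvature.}

A symmetric $3\times3$ matrix is fixed by its quadratic form on six directions, namely the three axes and the three bisectors between them. Six squares therefore give the matrix $\frac12(\tr\cE\,\mathbf 1-\cE)$. Its trace is $\tr\cE$, so that it determines $\cE$. Six triangles give $\cF$. Together with eq.~\eqref{Bsensor} we obtain all $8+6+6=20$ components of the curvature tensor, with an error which vanishes with the size of the device.

Free propagation is essential here, since the guided signal \eqref{guidedp} contains the same combination $\cE_\bn+\frac13\cF_\bn$ for every $p$. We also stress that the effect is tiny. For a device of one metre near the Earth, $d^2\cE_\bn$ is of the order of $10^{-23}$.

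\section{Reconstruction of the metric\label{SecRec}}

We now leave the expansion behind and ask how much of the metric is encoded in the delays of loops of any size. We assume that $I=\mathbb R$ and that $H(\bv)\le H_{\max}|\bv|$ in the tube for some constant $H_{\max}$. A version without these two assumptions follows in sect.~\ref{SecLocal}. The right-hand side of eq.~\eqref{ode} is now bounded. Hence every $P_\cS$ is an increasing diffeomorphism of $\mathbb R$, and
\begin{equation}
0\le P_\cS(t)-t\le2H_{\max}L\,.
\label{bound}
\end{equation}
We prove the following statement.

\begin{quotation}
\noindent{\bf Uniqueness theorem.} {\it Let $g$ and $\tilde g$ be two such metrics on $\mathbb R\times U$, both satisfying eq.~\eqref{gauss}. They produce the same delay $\Delta\tau_\cS(t)$ for all polygonal loops $\cS$ and all $t$ if and only if either $g=\tilde g$, or both are time independent and $g_{0k}/g_{00}=\tilde g_{0k}/\tilde g_{00}$.}
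\end{quotation}

The ``if'' part follows from the line integral below eq.~\eqref{delay}. For the converse we suppose that the delays agree and proceed in four steps.

\subsection{From delays to Doppler factors}

We call $K_\cS=\D P_\cS/\D t>0$ the Doppler factor of a loop. Let $\cZ=[\mathbf 0,\frac12\varepsilon\bmm,\mathbf 0]$ be a short excursion along a unit vector $\bmm$. It is its own reverse, and $P_\cZ(t)=t+\varepsilon+\Or(\varepsilon^2)$. In the loop $\cZ\cS$ one ray makes the excursion first and the other one makes it last. Thus eqs.~\eqref{delay} and \eqref{comp} give
\begin{equation}
\Delta\tau_{\cZ\cS}(t)=P_\cS\big(P_\cZ(t)\big)-P_\cZ\big(P_{-\cS}(t)\big)
=\Delta\tau_\cS(t)+\varepsilon\,\big[K_\cS(t)-1\big]+\Or(\varepsilon^2)\,.
\label{doppler}
\end{equation}
The delays therefore determine every Doppler factor. It follows that
\begin{equation*}
\tilde P_\cS(t)=P_\cS(t)+\chi(\cS)
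\end{equation*}
with a constant $\chi(\cS)$ for each loop.

\subsection{From Doppler factors to arrival times}

Suppose that there is one loop $\cC$ whose Doppler factor is not constant. This loop serves as a clock. Differentiation of eq.~\eqref{comp} yields
\begin{equation}
K_\cC\big(P_\cS(t)\big)=\frac{K_{\cS\cC}(t)}{K_\cS(t)}\,.
\label{clock}
\end{equation}
The right-hand side and the function $K_\cC$ are the same for both metrics. Since $P_\cS$ maps $\mathbb R$ onto $\mathbb R$, we conclude that $K_\cC(t+\chi(\cS))=K_\cC(t)$ for all $t$. Hence $\chi(\cS)$ belongs to the group of periods of $K_\cC$. This group is discrete, because $K_\cC$ is continuous and not constant.

We now shrink $\cS$ to $\lambda\cS$ with $0\le\lambda\le1$. The right-hand side of eq.~\eqref{ode} becomes $\lambda\,(H+N)(t,\lambda\bx;\be)$, so that $\chi(\lambda\cS)$ is continuous in $\lambda$ and vanishes at $\lambda=0$. A continuous function with values in a discrete set is constant. Therefore $\chi(\cS)=0$, and all arrival times of the two metrics agree.

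\subsection{From arrival times to the metric\label{SecStep3}}

This step is a variant of the radar method \cite{Perlick}. Let $t=T(u,\bx)$ be the time at which a ray, emitted by the observer at time $u$ and guided radially, reaches $\bx$. The map $u\mapsto T$ is an increasing diffeomorphism, so that $(u,\bx)$ are smooth coordinates for $\bx\neq\mathbf 0$. In these coordinates eq.~\eqref{line} keeps its form, with $g_{00}$, $H$ and $N$ replaced by
\begin{equation*}
\hat g_{00}=g_{00}\,(\partial_uT)^2\,,\qquad \hat H(\bv)=\frac{H(\bv)}{\partial_uT}\,,\qquad
\hat N(\bv)=\frac{N(\bv)-\bv\cdot\nabla T}{\partial_uT}\,.
\end{equation*}

Consider the thin triangle $[\mathbf 0,\bx,\by,\mathbf 0]$ with $\by=\bx+\varepsilon\bv$. A ray emitted at time $u$ reaches $\by$ at an event with coordinate $u'=u+\varepsilon(\hat H+\hat N)(\bv)+\Or(\varepsilon^2)$. From there it returns together with the ray which was sent directly to $\by$ at time $u'$. Hence $P_{[\mathbf 0,\bx,\by,\mathbf 0]}(u)=P_{[\mathbf 0,\by,\mathbf 0]}(u')$, which gives
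\begin{equation}
(\hat H+\hat N)(u,\bx;\bv)=\lim_{\varepsilon\downarrow0}
\frac{P_{[\mathbf 0,\bx,\by,\mathbf 0]}(u)-P_{[\mathbf 0,\by,\mathbf 0]}(u)}{\varepsilon\,K_{[\mathbf 0,\bx,\mathbf 0]}(u)}\,.
\label{cones}
\end{equation}
The parts which are even and odd in $\bv$ are $\hat H$ and $\hat N$.

The conformal factor follows from eq.~\eqref{gauss}. It implies $N(\bx)=0$ and $g_{00}H(\bx)^2=\bx^2$, and thus $\hat g_{00}\hat H(\bx)^2=\bx^2$. We obtain the explicit formula
\begin{equation}
\D s^2=\frac{\bx^2}{\hat H(\bx)^2}\Big[\big(\D u-\hat N(\D\bx)\big)^2-\hat H(\D\bx)^2\Big]\,.
\label{recon}
\end{equation}

It remains to recover the coordinate $t$. Along a radial line $\bx=r\bmm$ at fixed $t$, the relations $\D T=0$ and $N(\bmm)=0$ give
\begin{equation*}
\frac{\D u}{\D r}=\hat N(u,r\bmm;\bmm)\,,\qquad u\big|_{r=0}=t\,.
\end{equation*}
For fixed $\bmm$ the function $T$, and with it the right-hand side, is smooth in $(u,r)$ up to $r=0$. The solution $u(t,\bx)$ is therefore unique. Thus the arrival times determine $g_{\mu\nu}(t,\bx)$, and $g=\tilde g$ whenever one Doppler factor is not constant.

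\subsection{The exceptional case}

Suppose finally that all Doppler factors are constant. The bound \eqref{bound} forces $K_\cS=1$, so that $P_\cS(t+t_0)=P_\cS(t)+t_0$ for every $t_0$. The shifted metric $g_{\mu\nu}(t+t_0,\bx)$ then has the same arrival times as $g_{\mu\nu}(t,\bx)$, and by sect.~\ref{SecStep3} the two coincide. Hence $g$ is time independent, and so is $\tilde g$.

The radial sides of the thin triangle do not contribute to $2\oint N$. Its delay is $2\varepsilon N(\bx;\bv)+\Or(\varepsilon^2)$, which shows that $N=\tilde N$. This completes the proof of the theorem.

\subsection{Consequences\label{SecLocal}}

\paragraph{Eight or twenty.}
If the metric depends on time anywhere in the tube, the delays determine it everywhere in the tube, together with its full curvature tensor.

If it does not, they determine $\cB$ by eq.~\eqref{D3b} once $\ba$ is known, but they leave $\cE$ and $\cF$ completely free. To see this, choose symmetric matrices $\delta\cE$ and $\delta\cF$ and a cut-off function $\psi(\bx)$ with small support, equal to one near the origin. Multiply $g_{00}$ and $g_{0k}$ by $1+\psi\,\bx\cdot\delta\cE\,\bx$, and add $\frac13\psi\,(\bx\times\D\bx)\cdot\delta\cF\,(\bx\times\D\bx)$ to the line element. This preserves eq.~\eqref{gauss}, $\ba$ and $N$, and by eq.~\eqref{metric} it shifts $\cE$ and $\cF$ by $\delta\cE$ and $\delta\cF$. The limitation found in \cite{KBFS} thus holds for the time-independent frames considered there, and for no others.

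\paragraph{Vanishing Sagnac effect.}
Taking for $\tilde g$ the Minkowski metric, we find that all delays vanish at all times if and only if the metric is time independent and $g_{0k}=0$.

\paragraph{Finite observation time.}
Let the tube be arbitrary and suppose that $\dot K_\cC(t_0)\neq0$ for one loop $\cC$. Then $K_\cC$ is invertible near $t_0$. For short loops $\cS$ and for $t$ near $t_0$, eq.~\eqref{clock} gives
\begin{equation}
P_\cS(t)=K_\cC^{-1}\!\left(\frac{K_{\cS\cC}(t)}{K_\cS(t)}\right).
\label{local}
\end{equation}
Equations \eqref{doppler}, \eqref{local}, \eqref{cones} and \eqref{recon} then express the metric near the event $(t_0,\mathbf 0)$ in terms of Sagnac delays alone.

The observer can always arrange this situation. For a loop of fixed shape, eq.~\eqref{ode} gives $P_\cC=t+L+\int(\beta-\alpha)\,\D\sigma+\Or(L^3)$. Since $P_\cC$ is smooth in $t$ and $L$, we may differentiate and find
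\begin{equation*}
\dot K_\cC=2\,\ddot\bo\cdot\mathbf A-\ddot\ba\cdot\!\int\bx\,\D\sigma+\Or(L^3)\,.
\end{equation*}
If $\ddot\ba\neq\mathbf 0$, a short excursion along $\ddot\ba$ is a suitable clock. If $\ddot\ba=\mathbf 0$ and $\ddot\bo\neq\mathbf 0$, a small triangle orthogonal to $\ddot\bo$ is one. An arbitrarily weak rocking of the platform therefore suffices, in any spacetime and on any world line.

\paragraph{Mirrors.}
By appendix~\ref{AppMirror}, free and guided travel times along an edge of length $d$ differ by $\Or(d^3)$, uniformly on compact parts of the tube. When we subdivide the edges of a polygon by more and more mirrors, $\Delta\tau^{\rm mir}_\cS$ converges to $\Delta\tau_\cS$. Hence mirror interferometers also determine every time-dependent metric of the theorem.

\section{Three examples\label{SecEx}}

\subsection{Spinning ring in an accelerated laboratory}

An observer in flat spacetime has constant acceleration of magnitude $a$. A circular guide of radius $\rho$, centred at the observer, spins slowly with rate $\Omega$ about its axis, which is orthogonal to $\ba$. The beam splitter sits on the ring at a point with $\alpha=\alpha_0$.

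In the non-rotating frame the circle is at rest and light has coordinate speed $1+\alpha$. One turn takes the time $T_0=L(1-a^2\rho^2)^{-1/2}$, during which the beam splitter advances by $\beta T_0$ with $\beta=\Omega\rho$. To first order in $\Omega$ the delay in coordinate time is
\begin{equation}
\frac{2\beta T_0}{1+\alpha_0}=\beta L\,\big(2-2\alpha_0+2\alpha_0^2+a^2\rho^2\big)+\Or(L^5)\,.
\label{ring}
\end{equation}

In the rotating frame we have $\dot\alpha=\beta\,\partial_\sigma\alpha$, $\int\alpha\,\D\sigma=0$ and $\int\alpha^2\D\sigma=La^2\rho^2/2$. Integration by parts gives $\Delta_3=-2\beta L\alpha_0$, which comes entirely from the jerk term. The terms $2N_3$, $2\sigma\dot H_2$ and the double integral in $\Delta_4$ contribute $3a^2\rho^2$, $2\alpha_0^2-a^2\rho^2$ and $-a^2\rho^2$ in units of $\beta L$. The sum agrees with eq.~\eqref{ring}. With a frozen metric the third-order term would have been missed.

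\subsection{Spinning polygon in a static isotropic field}

At the centre of a static, spherically symmetric spacetime we have $\cE=E\,\mathbf 1$ and $\cF=F\,\mathbf 1$. Take two points at radius $\rho$, separated by an angle $\phi$ and a chord $d$. By Fermat's principle the light travel time $T_1$ between them is, to first order in the curvature, the integral of $H$ along the chord in the non-rotating frame. This gives
\begin{equation*}
T_1^2=d^2\Big[1-E\Big(\rho^2-\frac{d^2}6\Big)-\frac F3\Big(\rho^2-\frac{d^2}4\Big)\Big]\,.
\end{equation*}
Rotation changes $\phi=2\pi/p$ by $\pm\Omega T_1$, so that the delay is $p\,\Omega\,\partial_\phi(T_1^2)$ to first order in $\Omega$. With $p\,\partial_\phi(d^2)=4\cA$ and $\rho^2=b^2+d^2/4$ we recover both curvature terms of eq.~\eqref{Dp}. In flat spacetime eq.~\eqref{square} becomes $8\rho^2\Omega\,(1-\frac13\rho^2\Omega^2)$, as found in \cite{MZ}.

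\subsection{G\"odel's Universe}

For an observer at rest in the fluid of G\"odel's Universe with rotation scalar $\Omega_G$, the results of \cite{KBFS} read $\ba=\mathbf 0$, $\bo=(0,0,-\Omega_G)$, $\cB=0$, $\cE=\Omega_G^2\,\mathrm{diag}(1,1,0)$ and $\cF=\Omega_G^2\,\mathrm{diag}(0,0,1)$. The third order shows no trace of curvature. In contrast, a square and a triangle spinning about the third axis register $\cE_\bn=\cF_\bn=\Omega_G^2$.

We can also test the derivative term in eq.~\eqref{N3}. The exact delay for a circular guide of proper radius $\rho$, at rest in the fluid and centred at the observer in the plane $x^3=0$, is \cite{KWSD}
\begin{equation*}
-\frac{8\pi}{\Omega_G}\sinh^2\frac{\Omega_G\rho}{\sqrt2}=-4\pi\rho^2\Omega_G\Big(1+\frac16\Omega_G^2\rho^2+\dots\Big)\,.
\end{equation*}
The components $R_{0ijk}$ vanish in the local rest frames of the fluid. To first order in $\bx$ these frames move with velocity $\bw$ relative to the radially transported tetrad. An infinitesimal boost therefore gives
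\begin{equation*}
R_{0ijk;m}\,x^ix^je^kx^m=-\bl\cdot\cF(\bx\times\bw)-\beta\;\bx\cdot\cE\bx=-2\Omega_G^2\rho^2\beta\,.
\end{equation*}
Hence $N_3=(1-1-\frac13+\frac12)\,\Omega_G^2\rho^2\beta=\frac16\Omega_G^2\rho^2\beta$, as required.

\appendix

\section{The metric in a proper reference frame\label{AppMetric}}

Third-order expansions of the metric were given in \cite{LiNi,Nesterov}. Since \cite{KBFS} reports that they disagree, we derive the terms we need. As in \cite{Nesterov}, we use the equation of geodesic deviation.

\subsection{Jacobi fields}

The tetrad obeys $\nabla_te_0=a^ie_i$ and, at fixed $\bx$, $\nabla_t(x^ie_i)=\alpha\,e_0+w^ie_i$. A displacement $(\D t,\D\bx)$ is therefore the value at $\lambda=1$ of the Jacobi field $J$ along the geodesic $(t,\lambda\bx)$ with
\begin{equation*}
J(0)=\D t\,e_0\,,\qquad J'(0)=\alpha\,\D t\,e_0+\theta^ie_i\,,\qquad \bt=\D\bx+\bw\,\D t\,.
\end{equation*}

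The scalar product of $J$ with the tangent of the geodesic is linear in $\lambda$. At $\lambda=1$ it equals $-\bx\cdot\bt=-\bx\cdot\D\bx$, which proves eq.~\eqref{gauss}. Conversely, eq.~\eqref{gauss} says that the radial unit vector is minus the gradient of $|\bx|$. A gradient of constant norm is geodesic, and the limit $\bx\to\mathbf 0$ gives $g_{\mu\nu}(t,\mathbf 0)=\eta_{\mu\nu}$. Any coordinates which satisfy eq.~\eqref{gauss} are thus those of a proper reference frame.

In a parallel frame along the geodesic, the deviation equation reads $J''=[M+\lambda M^{(1)}+\Or(x^4)]J$ with the symmetric matrices
\begin{equation*}
M_{\mu\nu}=R_{\mu ij\nu}\,x^ix^j\,,\qquad M^{(1)}_{\mu\nu}=R_{\mu ij\nu;m}\,x^ix^jx^m\,.
\end{equation*}
Two integrations give
\begin{equation*}
J(1)=\big(1+\tfrac12M+\tfrac16M^{(1)}\big)J(0)+\big(1+\tfrac16M+\tfrac1{12}M^{(1)}\big)J'(0)+\Or(x^4)\,.
\end{equation*}
The line element is the square of this vector,
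\begin{align}
\D s^2={}&\Big[(1+\alpha)^2+\big(1+\tfrac43\alpha\big)M_{00}+\tfrac13M^{(1)}_{00}\Big]\D t^2
+2\Big[\big(\tfrac23+\tfrac13\alpha\big)M_{0k}+\tfrac14M^{(1)}_{0k}\Big]\theta^k\,\D t\nonumber\\
&+\Big[-\delta_{jk}+\tfrac13M_{jk}+\tfrac16M^{(1)}_{jk}\Big]\theta^j\theta^k+\Or(x^4)\,.
\label{metric}
\end{align}
The definitions of table~\ref{Tab} imply
\begin{equation*}
M_{00}=\bx\cdot\cE\bx\,,\qquad M_{0k}v^k=(\bx\times\bv)\cdot\cB\bx\,,\qquad
M_{jk}v^jv^k=(\bx\times\bv)\cdot\cF(\bx\times\bv)\,.
\end{equation*}

\subsection{Expansion of $H$ and $N$}

We insert $\bt=\D\bx+\bw\,\D t$ into eq.~\eqref{metric} and find for a unit vector $\be$
\begin{align*}
1/g_{00}&=1-2\alpha+3\alpha^2+\bw^2-\bx\cdot\cE\bx+\Or(x^3)\,,\\
-g_{0k}e^k&=\beta-\big(\tfrac23+\tfrac13\alpha\big)\,\bl\cdot\cB\bx-\tfrac14M^{(1)}_{0k}e^k
-\tfrac13\,\bl\cdot\cF(\bx\times\bw)+\Or(x^4)\,,\\
-g_{jk}e^je^k&=1-\tfrac13\,\bl\cdot\cF\bl+\Or(x^3)\,.
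\end{align*}
The product of the first two lines is $N$, which proves eqs.~\eqref{N2} and \eqref{N3}. Moreover, eq.~\eqref{HN} gives
\begin{equation*}
H^2=1-2\alpha+3\alpha^2+\beta^2+\bw^2-\bx\cdot\cE\bx-\tfrac13\,\bl\cdot\cF\bl+\Or(x^3)\,,
\end{equation*}
and the square root yields eq.~\eqref{H2}. The remainders are Taylor remainders of smooth functions and keep their order under differentiation with respect to $t$.

\section{Expansion of the time delay\label{AppDelay}}

We put $f_\pm(t,\sigma)=H-1\pm N$, evaluated at $\bx(\sigma)$ and $\be(\sigma)$. These functions vanish at $\bx=\mathbf 0$ for all times, and $|\bx|=\Or(L)$ on the loop. Hence $f_\pm$ and their first three time derivatives are $\Or(L)$, uniformly in the shape of the loop.

By eq.~\eqref{ode} the two rays pass the point $\sigma$ at the times $t_\pm=t_m\pm\sigma+\delta_\pm(\sigma)$, where
\begin{equation}
\delta_+(\sigma)=\int_{-L/2}^{\sigma}f_+\big(t_+(\sigma'),\sigma'\big)\,\D\sigma'\,,\qquad
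\delta_-(\sigma)=\int_{\sigma}^{L/2}f_-\big(t_-(\sigma'),\sigma'\big)\,\D\sigma'\,.
\label{deltas}
\end{equation}
In particular $\delta_\pm=\Or(L^2)$, and Taylor's theorem gives
\begin{equation*}
f_\pm(t_\pm,\sigma)=f_\pm\pm\sigma\dot f_\pm+\tfrac12\sigma^2\ddot f_\pm+\delta_\pm\dot f_\pm+\Or(L^4)\,,
\end{equation*}
with $f_\pm$ and its derivatives on the right taken at $t_m$. The delay $\delta_+(L/2)-\delta_-(-L/2)$ is therefore
\begin{equation}
\Delta\tau_\cS=\int\big(2N+2\sigma\dot H+\sigma^2\ddot N\big)\,\D\sigma
+\int\big(\delta_+\dot f_+-\delta_-\dot f_-\big)\,\D\sigma+\Or(L^5)\,.
\label{almost}
\end{equation}

Replacing $t_\pm$ by $t_m$ in eq.~\eqref{deltas} changes $\delta_\pm$ by $\Or(L^3)$. Thus
\begin{equation*}
\int\delta_\pm\dot f_\pm\,\D\sigma=\frac12\iint\big[1\pm\sgn(\sigma-\sigma')\big]\,\dot f_\pm(\sigma)f_\pm(\sigma')\,\D\sigma\,\D\sigma'+\Or(L^5)\,.
\end{equation*}
Here it suffices to use $f_\pm=-\alpha\pm\beta+\Or(L^2)$. In the difference of the two double integrals, the part without the sign function has the integrand $-\dot\alpha(\sigma)\beta(\sigma')-\dot\beta(\sigma)\alpha(\sigma')$. The sign function multiplies $\dot\alpha(\sigma)\alpha(\sigma')+\dot\beta(\sigma)\beta(\sigma')$. These are the last two terms of eq.~\eqref{D4}. All other terms of eqs.~\eqref{D2}--\eqref{D4} follow when we insert the expansions of $H$ and $N$ into the first integral of eq.~\eqref{almost}.

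\section{Light rays between two mirrors\label{AppMirror}}

\subsection{Time gained on one edge}

Let $z(s)$, $|s|\le d/2$, be the null curve of a ray guided along a straight edge. Its tangent is $k=(H+N,\be)$, and we put $\kappa^2=-g(\nabla_kk,\nabla_kk)$ at the midpoint. We use Synge's world function $\Sigma$, which is half the squared geodesic interval \cite{Synge}. In Riemann normal coordinates, $2\Sigma(X,Y)$ equals $\eta(X-Y,X-Y)$ plus a multiple of $R(X,Y,X,Y)$ plus terms of degree five and higher \cite{Brewin}.

We centre these coordinates at $z(0)$ and take $X=z(d/2)$ and $Y=z(-d/2)$. Since $X\wedge Y=\Or(d^3)$, the curvature term is $\Or(d^6)$. Moreover, $X-Y=d\,z'+\frac1{24}d^3z'''+\Or(d^5)$ with the derivatives taken at $s=0$. As $z\wedge z'=\Or(s^2)$, the null condition implies $\eta(z',z')=\Or(s^3)$. Differentiating it twice gives $\eta(z',z''')=-\eta(z'',z'')=\kappa^2$ at $s=0$. Since $\Sigma(X,Y)$ is even in $d$, we arrive at
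\begin{equation*}
\Sigma=\tfrac1{24}\,\kappa^2d^4+\Or(d^6)\,.
\end{equation*}

The free ray meets the second mirror where $\Sigma=0$. When we move the endpoint $X$ along the world line of this mirror, $\Sigma$ changes at the rate
\begin{equation*}
\partial_t\Sigma=d\;g(k,\partial_t)+\tfrac12d^2\,g(k,\nabla_k\partial_t)+\Or(d^3)\,,
\end{equation*}
with the right-hand side taken at the midpoint. Here $g(k,\partial_t)=g_{00}H>0$, and $\partial_t^2\Sigma$ is bounded. The free ray therefore arrives earlier by $\Sigma/\partial_t\Sigma+\Or(d^5)$. This is $\Or(d^3)$, uniformly on compact parts of the tube.

For a small loop we have $g_{00}H=1+\alpha+\Or(L^2)$ and $g(k,\nabla_k\partial_t)=\frac12\dot g_{\mu\nu}k^\mu k^\nu=\Or(L)$. The time gained is then
\begin{equation*}
\tfrac1{24}\,(1-\alpha)\,\kappa^2d^3+\Or(d^3L^2)\,.
\end{equation*}
The rest of the loop multiplies this shift by a Doppler factor $1+\Or(L^2)$, and the rays pass the midpoints at $t_m\pm\sigma_j+\Or(L^2)$. Summation over the edges gives eq.~\eqref{mirror}, once we have shown that $\kappa^2=\bk^2+\Or(x^2)$.

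\subsection{Acceleration of the guided ray}

We first omit the curvature terms of eq.~\eqref{metric} and abbreviate $h=\D t/\D s=1-\alpha+\beta+\Or(x^2)$. The metric is then flat. In the tetrad $e_\mu(t)$ the vector $k$ has the time component $(1+\alpha)h$ and the spatial part $\be+h\bw$. By the transport law of appendix~\ref{AppMetric}, the spatial part of $\nabla_kk$ is
\begin{align*}
\mathbf V&=\frac{\D}{\D s}(h\bw)+h\,\bo\times(\be+h\bw)+(1+\alpha)h^2\ba\\
&=(1-\alpha+2\beta)\,\ba+2(1-\alpha+\beta)\,\bo\times\be-(\ba\cdot\be)\,\bw+\dot\bo\times\bx+\bo\times\bw+\Or(x^2)\,.
\end{align*}
Since $\nabla_kk$ is orthogonal to $k$, the number $\kappa^2$ is the square of the part of $\mathbf V$ orthogonal to the direction of propagation. This direction is $\be+\bw_\perp+\Or(x^2)$, and $\mathbf V\cdot\be=\ba\cdot\be+\Or(x)$. Hence
\begin{equation*}
\kappa^2=\big|\mathbf V_\perp-(\ba\cdot\be)\,\bw_\perp\big|^2+\Or(x^2)\,,
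\end{equation*}
which accounts for the first line of eq.~\eqref{kappa}.

Curvature changes the metric and $k$ only at order $x^2$. To first order in $x$ it therefore enters only through the spatial components $\Gamma^i_{\mu\nu}k^\mu k^\nu$ of $\nabla_kk$, the time component being fixed by orthogonality to $k$. On the vector $(1,\bv)$, the second-order curvature terms of eq.~\eqref{metric} take the value
\begin{equation*}
q(\bx,\bv)=\bx\cdot\cE\bx+\tfrac43\,(\bx\times\bv)\cdot\cB\bx+\tfrac13\,(\bx\times\bv)\cdot\cF(\bx\times\bv)\,.
\end{equation*}
Their contribution to $\Gamma^i_{\mu\nu}k^\mu k^\nu$ is
\begin{equation*}
\frac12\Big[\nabla_\bx q-(\bv\cdot\nabla_\bx)\nabla_\bv q\Big]_{\bv=\be}
=\cE\bx+2\,\be\times\cB\bx+\tfrac23\,\be\times\cF\bl
\end{equation*}
up to $\Or(x^2)$. This is the second line of eq.~\eqref{kappa}.

\end{document}
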